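\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\leb}{\mathcal{L}^d}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\PerB}{\operatorname{Per}_{\mathbf{B}}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{Dyadic Binary Fields and Covariogram Realisability:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galerne and Lachi\`eze-Rey showed that a function is the covariogram of a
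stationary random measurable set with finite specific perimeter exactly when it
satisfies a positivity condition and a Lipschitz condition. We give a short,
self-contained proof of their theorem, in every dimension and with the exact
constant. Positivity alone produces a stationary binary field on the dyadic
points, and an explicit formula turns this field into the required set. The
perimeter takes no part in the construction, which therefore also characterises
the covariograms of all stationary random measurable sets.
\end{abstract}

\noindent{\it MSC subject classification:} Primary 60D05; Secondary 60G60

\section{Framework and statement of the result}

\subsection{Introduction}

The $S_2$ problem of materials science asks which functions $S_2:\R^d\to\R$ can
be written as
\begin{equation}
\label{eq:S2}
S_2(x-y)=\P(x\in X,\ y\in X),\qquad x,y\in\R^d,
\end{equation}
for a stationary random set $X$. If $X$ is merely a family of binary random
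variables indexed by the points of the space, the answer is a system of linear
inequalities that goes back to McMillan~\cite{McM} and Shepp~\cite{She}; see
\cite{Qui,Lac} for later work and \cite{EL,ELMM} for recent extensions. Such a
family need not have measurable realisations, so that its volume and its
perimeter may be meaningless.

Galerne and Lachi\`eze-Rey~\cite{GL} solved the problem for random measurable
sets with finite specific perimeter. Their proof, the only one we know, looks
for the law of $X$ directly on the non-compact space of measurable sets. It
applies a representation theorem for positive functionals due to Lachi\`eze-Rey
and Molchanov~\cite{LM}, the missing compactness being supplied by the
compactness theorem for sets of bounded perimeter. To check the hypotheses, a
weighted sum of perimeters is approximated by covariograms of pixelised sets,
with control of the boundary errors. This gives a non-stationary solution for
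rational lags and pixelised windows. The solution is then extended to all lags
and windows, and made stationary by the Markov--Kakutani theorem.

None of these steps is needed here. The positivity condition of~\cite{GL}
contains the McMillan--Shepp inequalities, so one can first solve the problem on
the countable set $D$ of dyadic points, where the configuration space
$\{0,1\}^D$ is compact. A point of $\R^d$ is then put in $X$ if its dyadic
approximations eventually carry the value~$1$. Apart from basic integration
theory, we use three facts: a point outside a polytope is separated from it by a
hyperplane; a sequence of laws on a compact metric space has a weakly convergent
subsequence; and the Borel--Cantelli lemma.

Each ingredient has a history. Lemma~\ref{lem:finite} is the McMillan--Shepp
duality, combined with the reading of a measurable set along the translates of a
finite configuration; the latter device appears in the proof of
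\cite[Lemma~3]{GL}, and similar ones are used for distance-avoiding
sets~\cite{DOV}. Lemma~\ref{lem:field} is the Krylov--Bogolyubov averaging
argument, and could also be deduced from the results on invariant extensions
in~\cite{LM}. The passage from $D$ to $\R^d$ follows the classical construction
of a measurable modification of a process that is continuous in probability, see
\cite[Chapter~II]{Doob} and~\cite{OS}. The triangle inequality for covariograms
is found in Matheron~\cite{Mat}. The perimeter formula of
Section~\ref{sec:perimeter} comes from Galerne~\cite{Gal} and
\cite[Proposition~7]{GL}. Our contribution is to show that these elementary
arguments, all of which are proved below, give the whole theorem.

The rest of this section fixes the definitions, which are those of~\cite{GL},
and states the theorem. Section~\ref{sec:perimeter} computes the anisotropic
perimeter of a given stationary set from its covariogram.
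Section~\ref{sec:real} constructs the set and proves the theorem in its
quantitative form.

\subsection{Random measurable sets and their perimeters}

Write $\leb$ for Lebesgue measure, $Q=(0,1)^d$, and $e_1,\dots,e_d$ for the
canonical basis. Let $\M$ be the space of measurable subsets of $\R^d$ modulo
null sets, with the topology of local convergence in measure. It is a separable
metric space for the distance $\rho(A,B)=\int_{A\Delta B}e^{-\|x\|_2}dx$. The
translate $y+A$ is continuous in $A$, and also in $y$, by continuity of
translations in $L^1_{\mathrm{loc}}$.

A \emph{random measurable set} (RAMS) is a Borel random element $X$ of $\M$. It
is \emph{stationary} if $y+X$ has the law of $X$ for every $y\in\R^d$. The
sections $X(\omega)$ of a jointly measurable subset of $\Omega\times\R^d$ always
form a RAMS. Indeed, each map $\omega\mapsto\rho(X(\omega),B)$ is measurable by
Fubini's theorem, and balls generate the Borel $\sigma$-algebra of $\M$.

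For an open set $U$, let $\T(U)$ consist of the $\mathcal C^1$ functions
$\R^d\to[-1,1]$ with compact support in $U$. The \emph{directional variations},
the \emph{anisotropic perimeter} and the \emph{perimeter} of $A\in\M$ in $U$ are
\begin{gather*}
V_{e_j}(A;U)=\sup_{\varphi\in\T(U)}\int_A\partial_j\varphi\,dx,
\qquad
\PerB(A;U)=\sum_{j=1}^dV_{e_j}(A;U),\\
\Per(A;U)=\sup\Big\{\int_A\operatorname{div}\varphi\,dx:\
\varphi\in\mathcal C^1_c(U,\R^d),\ \|\varphi(x)\|_2\le1\text{ for all }x\Big\}.
\end{gather*}
They are lower semi-continuous in $A$, hence measurable. Comparing test
functions gives $V_{e_j}\le\Per\le\PerB$, so that
\begin{equation}
\label{eq:compare}
\Per(A;U)\le\PerB(A;U)\le d\,\Per(A;U).
\end{equation}
For a stationary RAMS $X$, the \emph{specific} quantities $V^s_{e_j}(X)$,
$\PerB^s(X)$ and $\Per^s(X)$ are the expectations of $V_{e_j}(X;Q)$,
$\PerB(X;Q)$ and $\Per(X;Q)$.

\subsection{The specific covariogram problem}

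Let $\W$ be the family of bounded open sets with negligible boundary. The
\emph{local covariogram} of $A\in\M$ is
\[
\delta_{y;W}(A)=\leb(A\cap(y+A)\cap W),\qquad y\in\R^d,\ W\in\W,
\]
and the \emph{specific covariogram} of a stationary RAMS $X$ is
$\gamma^s_X(y)=\E\,\delta_{y;Q}(X)$. A locally finite translation invariant
measure is a multiple of $\leb$, so for every bounded Borel set $B$,
\begin{equation}
\label{eq:haar}
\E\,\leb(X\cap(y+X)\cap B)=\gamma^s_X(y)\,\leb(B).
\end{equation}

\begin{definition}[Admissible functions]
A function $S_2:\R^d\to\R$ is \emph{admissible} if, for every $c\in\R$ and every
finite family of triples $(c_i,y_i,W_i)\in\R\times\R^d\times\W$,
\[
\Big[\,c+\sum_ic_i\,\delta_{y_i;W_i}(A)\ge0\ \text{ for all }A\in\M\,\Big]
\quad\Longrightarrow\quad
c+\sum_ic_i\,S_2(y_i)\,\leb(W_i)\ge0 .
\]
\end{definition}

The regularity of $S_2$ at the origin is measured by the constants
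\[
\Lip_j(S_2,0)=\sup_{t\ne0}\frac{|S_2(te_j)-S_2(0)|}{|t|}\in[0,\infty],
\qquad j=1,\dots,d.
\]

\begin{theorem}[Galerne and Lachi\`eze-Rey {\cite[Theorem 1]{GL}}]
\label{thm:intro}
For a function $S_2:\R^d\to\R$, the following are equivalent.
\begin{enumerate}
\item[(i)] $S_2=\gamma^s_X$ for some stationary RAMS $X$ with $\Per^s(X)<\infty$.
\item[(ii)] $S_2$ is admissible and $\Lip_j(S_2,0)<\infty$ for $j=1,\dots,d$.
\end{enumerate}
\end{theorem}

We shall prove the sharper form \cite[Theorem~5]{GL}, which prescribes a bound
on the perimeter; it is Theorem~\ref{thm:main} below.

\section{Covariogram and directional variation}
\label{sec:perimeter}

We begin with the standard description of a variation by difference quotients.
Fix $j$. For $0<t<1$ and $A\in\M$, put
\[
Q_t=Q\cap(te_j+Q),\qquad
I_t(A)=\frac1t\,\leb\big((A\Delta(te_j+A))\cap Q_t\big).
\]

\begin{lemma}
\label{lem:quotient}
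For every $A\in\M$,
$\ \displaystyle\sup_{0<t<1}I_t(A)\le V_{e_j}(A;Q)\le\liminf_{t\downarrow0}I_t(A)$.
\end{lemma}

\begin{proof}
For $\psi\in\T(Q_t)$, a change of variable gives
\begin{equation}
\label{eq:parts}
\int_A\frac{\psi(x+te_j)-\psi(x)}{t}\,dx
=\int_{Q_t}\frac{\Ind_{te_j+A}(x)-\Ind_A(x)}{t}\,\psi(x)\,dx .
\end{equation}
The supremum of the right-hand side over $\psi\in\T(Q_t)$ is the $L^1(Q_t)$-norm
of the quotient, namely $I_t(A)$. The left-hand side equals
$\int_A\partial_j\varphi$ for $\varphi(x)=\int_0^1\psi(x+ste_j)\,ds$, and
$\varphi\in\T(Q)$ because $Q_t-ste_j\subset Q$ for $0\le s\le1$. This proves the
first inequality.

Any $\psi\in\T(Q)$ belongs to $\T(Q_t)$ for small $t$. Letting $t\downarrow0$
in~\eqref{eq:parts} gives $\int_A\partial_j\psi\le\liminf_{t\downarrow0}I_t(A)$,
which proves the second one.
\end{proof}

\begin{proposition}
\label{prop:perimeter}
Let $X$ be a stationary RAMS. Then $\gamma^s_X$ is continuous at $0$, and
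\[
V^s_{e_j}(X)=2\Lip_j(\gamma^s_X,0)\in[0,\infty],\qquad j=1,\dots,d.
\]
\end{proposition}

\begin{proof}
Put $v(y)=2(\gamma^s_X(0)-\gamma^s_X(y))$. Since
$\Ind_{A\Delta A'}=\Ind_A+\Ind_{A'}-2\,\Ind_{A\cap A'}$, stationarity
and~\eqref{eq:haar} give, for every bounded Borel set $B$,
\begin{equation}
\label{eq:variogram}
\E\,\leb\big((X\Delta(y+X))\cap B\big)=v(y)\,\leb(B).
\end{equation}
Hence $v$ is non-negative and even, and $v(y)\to0$ as $y\to0$ by dominated
convergence. Moreover $v(y+z)\le v(y)+v(z)$, because $X\Delta(y+z+X)$ is covered
by $X\Delta(y+X)$ and $y+(X\Delta(z+X))$.

By~\eqref{eq:variogram}, $\E I_t(X)=(1-t)\,v(te_j)/t$. Taking expectations in
Lemma~\ref{lem:quotient}, with Fatou's lemma for the second inequality, shows
that $v(te_j)/t\to V^s_{e_j}(X)$ as $t\downarrow0$. For any $t>0$, subadditivity
then gives
\[
\frac{v(te_j)}{t}\le\frac{v((t/n)e_j)}{t/n}
\ \xrightarrow[n\to\infty]{}\ V^s_{e_j}(X).
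\]
Therefore $V^s_{e_j}(X)=\sup_{t>0}v(te_j)/t=2\Lip_j(\gamma^s_X,0)$.
\end{proof}

\section{Realisability results}
\label{sec:real}

By Proposition~\ref{prop:perimeter}, all stationary RAMS with a given
covariogram have the same specific anisotropic perimeter. We may thus ignore the
perimeter while constructing one of them.

\subsection{Continuous case}

\begin{theorem}
\label{thm:continuous}
A function $S_2:\R^d\to\R$ equals $\gamma^s_X$ for some stationary RAMS $X$ if
and only if it is admissible and each map $t\mapsto S_2(te_j)$ is continuous
at~$0$.
\end{theorem}

Two short lemmas are stated in the course of the argument and proved right after
it.

\begin{proof}
\textsl{Necessity:} Admissibility follows from~\eqref{eq:haar} by taking
expectations, and continuity is part of Proposition~\ref{prop:perimeter}.

\smallskip
\noindent\textsl{Sufficiency:} Say that a random element $\xi$ of $\{0,1\}^F$
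\emph{realises $S_2$ on} $F\subset\R^d$ if
\[
\E\,\xi(a)\xi(b)=S_2(a-b),\qquad a,b\in F.
\]
In that case, with $v(y)=2(S_2(0)-S_2(y))$,
\begin{equation}
\label{eq:disagree}
\P(\xi(a)\ne\xi(b))=\E\,(\xi(a)-\xi(b))^2=v(a-b),\qquad a,b\in F.
\end{equation}

\begin{lemma}
\label{lem:finite}
An admissible function can be realised on every finite set $F\subset\R^d$.
\end{lemma}

Taking $F=\{0,y,y+z\}$ in~\eqref{eq:disagree} shows that $v$ is even and that
$v(y+z)\le v(y)+v(z)$. Consequently
\[
|v(y)-v(z)|\le v(y-z)\le\sum_{j=1}^dv\big((y_j-z_j)e_j\big),
\]
so $v$ and $S_2$ are continuous on $\R^d$. Let $D=\bigcup_{n\ge0}2^{-n}\Z^d$.

\begin{lemma}
\label{lem:field}
An admissible function can be realised on $D$ by a field $\xi$ such that
$\xi(\cdot+t)$ has the law of $\xi$ for every $t\in D$.
\end{lemma}

Take such a field $\xi$. Since $v$ is continuous and $v(0)=0$, there are
negative powers of two $\eps_1>\eps_2>\cdots$ such that $v\le2^{-n}$ on
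$[0,\eps_n]^d$. Let $[x]_n=\eps_n\lfloor x/\eps_n\rfloor\in D$, the integer part
being taken in each coordinate, and define
\begin{equation}
\label{eq:X}
X=\big\{x\in\R^d:\ \xi([x]_n)=1\text{ for all sufficiently large }n\big\}.
\end{equation}
Each map $(\xi,x)\mapsto\xi([x]_n)$ is jointly measurable. Hence so is
$\Ind_X(x)=\liminf_n\xi([x]_n)$, and $X$ is a RAMS, given as a measurable
function of $\xi$.

\smallskip
\noindent\emph{The set $X$ is stationary.} If $t\in D$, then
$[x-t]_n=[x]_n-t$ for all large $n$. So $t+X$ is the set
that~\eqref{eq:X} associates with the field $\xi(\cdot-t)$, and it has the law
of $X$. For an arbitrary $t\in\R^d$, the sets $[t]_n+X$ converge to $t+X$ in
$\M$ for every outcome. Hence $t+X$ also has the law of $X$.

\smallskip
\noindent\emph{Its covariogram is $S_2$.} Fix $x\in\R^d$. As
$[x]_{n+1}-[x]_n\in[0,\eps_n]^d$, identity~\eqref{eq:disagree} gives
\[
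\P\big(\xi([x]_{n+1})\ne\xi([x]_n)\big)\le2^{-n}.
\]
By the Borel--Cantelli lemma, the sequence $\xi([x]_n)$ is almost surely
eventually constant, and its limit is then $\Ind_X(x)$. By dominated convergence
and the continuity of $S_2$, for all $x,y\in\R^d$,
\[
\P(x\in X,\ y\in X)=\lim_n\E\,\xi([x]_n)\xi([y]_n)
=\lim_nS_2([x]_n-[y]_n)=S_2(x-y).
\]
This is~\eqref{eq:S2}, and Fubini's theorem yields
$\gamma^s_X(y)=\int_Q\P(x\in X,\ x-y\in X)\,dx=S_2(y)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
The claim is that the matrix $(S_2(a-b))_{a,b\in F}$ is a convex combination of
the finitely many matrices $(z_az_b)_{a,b\in F}$, $z\in\{0,1\}^F$. If it is not,
a separating hyperplane provides real numbers $c$ and $c_{ab}$ such that
\[
c+\sum_{a,b\in F}c_{ab}\,z_az_b\ge0\quad\text{for all }z\in\{0,1\}^F,
\qquad\text{and}\qquad
c+\sum_{a,b\in F}c_{ab}\,S_2(a-b)<0.
\]
Given a measurable set $A$, apply the first inequality to $z_a=\Ind_A(x+a)$ and
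integrate over $x\in Q$. Since
$\int_Q\Ind_A(x+a)\Ind_A(x+b)\,dx=\delta_{a-b;\,a+Q}(A)$, we obtain
\[
c+\sum_{a,b\in F}c_{ab}\,\delta_{a-b;\,a+Q}(A)\ge0,\qquad A\in\M.
\]
The windows $a+Q$ belong to $\W$ and have volume $1$. Admissibility therefore
gives $c+\sum_{a,b}c_{ab}S_2(a-b)\ge0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:field}]
The finite sets $F_n=2^{-n}\Z^d\cap[-n,n)^d$, $n\ge1$, increase to $D$. By
Lemma~\ref{lem:finite}, some $\eta_n$ realises $S_2$ on $F_n+F_n$; extend it by
$0$ to the rest of $D$. Let $U_n$ be uniform on $F_n$ and independent of
$\eta_n$, and put $\xi_n=\eta_n(\cdot+U_n)$. Conditioning on $U_n$ shows that
\begin{equation}
\label{eq:moments}
\E\,\xi_n(a)\xi_n(b)=S_2(a-b),\qquad a,b\in F_n.
\end{equation}
Let $f$ be a continuous function on $\{0,1\}^D$ and let $t\in D$. Then
$\E f(\xi_n)$ and $\E f(\xi_n(\cdot+t))$ are the averages of the same function
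$u\mapsto\E f(\eta_n(\cdot+u))$ over $F_n$ and over $t+F_n$. As soon as
$t\in2^{-n}\Z^d$, it follows that
\begin{equation}
\label{eq:invariance}
\big|\E f(\xi_n(\cdot+t))-\E f(\xi_n)\big|
\le\|f\|_\infty\,\frac{\#(F_n\Delta(t+F_n))}{\#F_n}
\le\|f\|_\infty\,\frac{\|t\|_1}{n}.
\end{equation}
The space $\{0,1\}^D$ is compact and metrisable, so a subsequence of $(\xi_n)$
converges in law to some $\xi$. Coordinates and shifts are continuous on this
space. Passing to the limit in~\eqref{eq:moments} shows that $\xi$ realises
$S_2$ on $D$, and passing to the limit in~\eqref{eq:invariance} shows that
$\xi(\cdot+t)$ has the law of $\xi$.
\end{proof}

\subsection{Finite perimeter case}

\begin{theorem}[Galerne and Lachi\`eze-Rey {\cite[Theorem 5]{GL}}]
\label{thm:main}
Let $r\ge0$. A function $S_2:\R^d\to\R$ equals $\gamma^s_X$ for some stationary
RAMS $X$ with $\PerB^s(X)\le r$ if and only if it is admissible and
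\[
\sum_{j=1}^d\Lip_j(S_2,0)\le\frac r2 .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:perimeter}, every stationary RAMS $X$ with
$\gamma^s_X=S_2$ satisfies
\begin{equation}
\label{eq:exact}
\PerB^s(X)=2\sum_{j=1}^d\Lip_j(S_2,0).
\end{equation}
\textsl{Necessity:} Admissibility follows from Theorem~\ref{thm:continuous}, and
the bound from~\eqref{eq:exact}.

\noindent\textsl{Sufficiency:} The bound makes each map $t\mapsto S_2(te_j)$
continuous at $0$. Theorem~\ref{thm:continuous} provides a stationary RAMS $X$
with $\gamma^s_X=S_2$, and $\PerB^s(X)\le r$ by~\eqref{eq:exact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
By~\eqref{eq:compare}, $\Per^s(X)$ is finite if and only if $\PerB^s(X)\le r$
for some finite $r$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
On their way to Theorem~\ref{thm:main}, Galerne and Lachi\`eze-Rey also obtain a
realisability criterion for non-stationary local covariograms
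\cite[Theorem~3]{GL}. The present argument bypasses that statement and does not
reprove it. In another direction, Theorem~\ref{thm:continuous} goes
beyond~\cite{GL}, since it covers stationary sets of infinite specific
perimeter.
\end{remark}

\end{document}
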